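\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\bp{\noindent{\it Proof.}\ }
\def\ep{\hfill$\Box$\medskip}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\N{\mathbb{N}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\cA{{\cal A}}
\def\cT{{\cal T}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}

\begin{document}
\title{Sharp mean field bounds for the stability region of slotted-Aloha}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study buffered slotted-Aloha with $N$ users, fixed transmission probabilities $p_i$, and independent stationary ergodic arrivals. Bordenave, McDonald and Proutiere showed that a mean field approximation of the stability region becomes exact as $N\to\infty$, for finitely many user classes and $\sum_ip_i\le1$. We prove a bound valid at every $N$, without classes, and uniform over the arrival processes. With $\eps=\max_ip_i$ and $\gamma=1-\sum_ip_i$, the relative error is $O(\min\{\eps^{2/3},\eps/\gamma\})$, and this order is attained for all small $\gamma\ge0$. When $\sum_ip_i>1$ their approximation can be wrong in the limit; we identify the correct one, with an error bound. We finally turn to the conjecture of Tsybakov and Mikhailov that no rate outside the saturated throughput region can be stabilized. We prove it for three users with i.i.d.\ arrivals, and disprove it for independent Markov-modulated arrivals for every $N\ge3$.
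\end{abstract}

\section{Introduction}

Slotted-Aloha is the simplest protocol for sharing a channel without coordination. Its buffers interact through collisions, and the arrival rates that it can sustain have no known explicit description beyond a few special cases. The usual remedy is to treat the buffers as independent. In this paper we determine the worst-case error of this approximation. We also ask whether dependence between the buffers can ever increase the capacity of the system.

\subsection{Model}

In slot $t\in\mathbb Z$, user $i\in\{1,\dots,N\}$ receives $a_i(t)\in\N=\{0,1,\dots\}$ packets. The processes $a_1,\dots,a_N$ are independent, stationary and jointly ergodic, with means $\lambda_i\in(0,\infty)$. The arrivals are called {\it i.i.d.}\ if each $a_i$ is an i.i.d.\ sequence. They are called {\it Markov-modulated} if user $i$ receives at most one packet per slot, with a probability in $(0,1)$ determined by its own finite, irreducible, aperiodic Markov chain. The latter is the setting of \cite{BMP}.

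Let $\zeta_i(t)$ be independent Bernoulli variables of mean $p_i\in(0,1)$, independent of the arrivals. Let $B_i(t)$ be the content of buffer $i$, and $X_i(t)=1_{B_i(t)>0}$. User $i$ transmits when $T_i=\zeta_iX_i$ equals $1$, and
$$
B_i(t+1)=B_i(t)-X_i(t)S_i(t)+a_i(t),\qquad S_i=\zeta_i\prod_{j\ne i}(1-T_j).
$$
This recursion is monotone in the state and in the arrivals. As in Loynes' construction \cite{Loynes}, the system started empty at time $-n$ increases with $n$ to a stationary solution with values in $(\N\cup\{\infty\})^N$. Unless stated otherwise, $B$ denotes this solution. By ergodicity, each $B_i$ is either a.s.\ finite or a.s.\ infinite. The system is {\it stable} if all are finite. For Markov-modulated arrivals this is equivalent to ergodicity of the underlying Markov chain.

Stability may depend on the law of the arrivals and not only on $\lambda$. We write $E\subset\Lambda$ if the system is stable for {\it all} arrival processes with $\lambda\in E$, and $\Lambda\subset E$ if stability always implies $\lambda\in E$. Inequalities between vectors are componentwise, and
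$$
\eps=\max_ip_i,\qquad P=\sum_ip_i,\qquad \mu_i(q)=q_i\prod_{j\ne i}(1-q_j).
$$

\subsection{Related work}

Tsybakov and Mikhailov \cite{TM} solved the two-user and the homogeneous cases. Dominant systems, in which some users are kept saturated, give bounds for general $N$ \cite{RE,LE99,KM}. They also give an exact recursive criterion, which involves unknown stationary probabilities \cite{Szp}.

The closest work is that of Bordenave, McDonald and Proutiere \cite{BMP}. They take a fixed finite set of classes, with $p_i=p_v/N$ and $\lambda_i=\lambda_v/N$ in class $v$, two prescribed speeds of Markov modulation, and $P\le1$. Their Theorem~1 says that the region $\hat\Lambda$ recalled below is then exact up to a relative error $o(1)$. Their proof gives no rate, and we know of no later one. Fixed point equations based on an independence assumption remain in current use, see e.g.\ \cite{YD}.

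The {\it capacity conjecture} \cite{TM,RE} states that the rates which can be stabilized by some choice of $p$ have closure
$$
\cM=\{\lambda\ge0:\ \lambda\le\mu(q)\text{ for some }q\in[0,1]^N\}.
$$
This set is also the capacity region of the collision channel without feedback \cite{MM}. Anantharam \cite{Ana} proved the conjecture for a particular model of arrivals that are correlated across users. Luo and Ephremides \cite{LE06} reduced it to another conjecture. It is discussed for general arrival processes in \cite[Remark 2]{BMP} and in \cite{XWW}, where it is listed as open for more than two users.

\subsection{Contributions}

\begin{itemize}
\item For $P\le1$, we bound the relative error of $\hat\Lambda$ at finite $N$, for arbitrary $p$ and arbitrary arrivals (Theorem~\ref{th:main}). The bound is of optimal order when $P$ is close to $1$ (Proposition~\ref{prop:sharp}). For $p_i=1/N$, the worst-case error is $\Theta(N^{-2/3})$.
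\item We remove the assumption $P\le1$, which requires changing the approximation (Theorem~\ref{th:gen}).
\item For three users with i.i.d.\ arrivals, $\hat\Lambda$ is an outer bound with no error term (Proposition~\ref{prop:three}). This proves the capacity conjecture in that case.
\item For Markov-modulated arrivals, the conjecture is false for every $N\ge3$ (Theorem~\ref{th:counter}).
\end{itemize}
We do not settle the conjecture for i.i.d.\ arrivals and $N\ge4$.

Section II states the main results, and Section III examines their accuracy. Sections IV and V contain their proofs. Section VI deals with the capacity conjecture. The two propositions are proved in the appendix.

\section{Approximate stability region}

\subsection{The regions $\hat\Lambda$ and $\Lambda^*$}

The region of \cite{BMP} is
$$
\hat\Lambda=\{\lambda>0:\ \lambda<\mu(q)\text{ for some }0\le q\le p\text{ with }q_j=p_j\text{ for some }j\}.
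$$
We also need a second region. If slots were clear with probability $e^{-y}$, the total attempt rate would be
$$
\Phi(y)=\sum_i\min\{p_i,\lambda_ie^y\}.
$$
Let $y^*(\lambda)\in(0,P]$ be the {\it largest} solution of $\Phi(y)=y$, so that $\Phi(y)<y$ for $y>y^*$. Define
$$
\Lambda^*=\{\lambda>0:\ \lambda<e^{-y^*(\lambda)}p\}.
$$
Both regions are preserved when coordinates of $\lambda$ are decreased. Write $|g|=\sum_ig_i$ and $\xi(x)=xe^{-x}$. The function $\xi$ is increasing on $[0,1]$.

\begin{lemma}\label{lem:regions}
If $P\le1$ and $\eps\le1/2$, then $\Lambda^*=\{ge^{-|g|}:0<g<p\}$ and $e^{-\eps}\Lambda^*\subset\hat\Lambda\subset e^{\eps}\Lambda^*$.
\end{lemma}

\bp If $\lambda\in\Lambda^*$, take $g=e^{y^*}\lambda$. Conversely, let $\lambda=ge^{-y}$ with $0<g<p$ and $y=|g|$. Then $\Phi(y)=y$, and $\Phi(z)\le\min\{1,\xi(y)e^z\}<z$ for $z>y$. Hence $y^*=y$ and $\lambda\in\Lambda^*$.

For $q\le p$, the bounds $e^{-x-x^2}\le1-x\le e^{-x}$ on $[0,1/2]$ give
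$$
e^{-\eps}qe^{-|q|}\le\mu(q)\le e^{\eps}qe^{-|q|}.
$$
The upper bound yields $\hat\Lambda\subset e^\eps\Lambda^*$. For the other inclusion, given $0<g<p$, let $q=sg$ with $s>1$ maximal subject to $q\le p$. Since $|q|\le1$, we have $ge^{-|g|}<qe^{-|q|}$, and the lower bound applies. \ep

\subsection{Main results}

\begin{theorem}\label{th:main}
Assume $\eps\le1/2$ and $P\le1$. Let $\gamma=1-P$ and $\delta=\min\{\eps^{2/3},\eps/\gamma\}$, with $\eps/0=\infty$. Then
$$
e^{-500\delta}\,\hat\Lambda\ \subset\ \Lambda\ \subset\ e^{3\eps}\,\hat\Lambda.
$$
\end{theorem}

\begin{theorem}\label{th:gen}
Assume $P\ge1$ and $\eta:=5\big(\eps P^2\log(2P)\big)^{1/3}\le1$. Then
$$
e^{-\eta}\,\Lambda^*\ \subset\ \Lambda\ \subset\ e^{2\eps}\,\Lambda^*.
$$
\end{theorem}

We have not optimized the constants. The proofs study the conditional mean number of transmissions in a slot, $G=\sum_ip_iX_i$, in three steps.\\
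(1) Rate conservation compares $G$ in $L^1$ with its analogue for queues served at constant rates. The latter is concentrated.\\
(2) For $P\le1$, the comparison is a contraction up to second order, which gives $\Var G=O(\delta)$. For $P\ge1$, we iterate it downwards from the saturated level.\\
(3) These estimates give the inner bounds. The outer bounds follow from Jensen's inequality, and do not use independence between users.

\begin{remark}[The limit $N\to\infty$]
In the setting of \cite{BMP}, $\eps=O(1/N)$. Theorem~\ref{th:main} thus implies Theorem~1 of \cite{BMP}, with relative error $O(N^{-2/3})$. The error is $O(1/N)$ if $P$ stays bounded away from $1$.
\end{remark}

\begin{remark}[Why $\Lambda^*$ is needed]
Let $p_i=2/N$ and $\lambda_i=s/N$. Then $\lambda\in\Lambda^*$ if and only if $s<2e^{-2}$. In contrast, $\lambda\in\hat\Lambda$ for every $s<e^{-1}$ and large $N$: take $q=(2,1,\dots,1)/N$. So $\hat\Lambda$ is not asymptotically exact for $P>1$. The cause is the bistability observed in \cite[Theorem 5]{BMP}.
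\end{remark}

\section{Accuracy of $\hat\Lambda$}

\subsection{The worst case}

The term $\delta$ in Theorem~\ref{th:main} cannot be replaced by one of smaller order.

\begin{prop}\label{prop:sharp}
There are absolute constants $c,\gamma_0,N_0>0$ with the following property. Let $N\ge N_0$, $0\le\gamma\le\gamma_0$ and $p_i=(1-\gamma)/N$. Then there are Markov-modulated arrivals with $\lambda\in e^{-c\delta}\hat\Lambda$ for which the system is unstable.
\end{prop}

In this example the users switch on and off very slowly. The resulting fluctuations of the load are amplified near the maximum of $\xi$.

\subsection{Three users}

For three users with i.i.d.\ arrivals, the error has a definite sign.

\begin{prop}\label{prop:three}
Let $N=3$, let $p\in(0,1)^3$, and assume that the arrivals are i.i.d., with arbitrary batch distributions. If the system is stable, then $\lambda$ belongs to the closure of $\hat\Lambda$.
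\end{prop}

The idea that positive correlation between buffers limits throughput is due to Anantharam \cite{Ana}, who used Harris' inequality. We use instead a maximum principle for the joint tail of two buffers.

\section{Mean field estimates}

Let $\cF_t$ be generated by the whole arrival process, including any modulating chains, and by the other random variables of the slots before $t$. Put
$$
\theta=\prod_j(1-p_jX_j),\qquad\theta_i=\prod_{j\ne i}(1-p_jX_j),
$$
so that $\EE[S_i\mid\cF_t]=p_i\theta_i$. If $\eps\le1/2$, then
\begin{equation}\label{eq:theta}
e^{-G-\eps P}\le\theta_i\le e^{-G+\eps}.
\end{equation}

\subsection{The stationary regime}

For $J\subset\{1,\dots,N\}$, the {\it $J$-saturated system} is obtained by setting $X_j\equiv1$ for $j\in J$. Its stationary solution is constructed as before. The original system corresponds to $J=\emptyset$.

\begin{lemma}\label{lem:rate}
In the $J$-saturated system, let $i\notin J$. Then
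\begin{equation}\label{eq:rate}
\EE[X_iS_i]=\min\{\lambda_i,\EE S_i\}.
\end{equation}
This equals $\lambda_i$ if $B_i$ is finite, and $\EE S_i$ if $B_i$ is infinite. The same holds for a single queue with jointly stationary ergodic arrivals and $\{0,1\}$-valued services. Moreover, $z=-\log\EE\theta$ satisfies
\begin{equation}\label{eq:jensen}
z\ge\sum_{j\in J}p_j+\sum_{j\notin J}\min\{p_j,(1-p_j)\lambda_je^z\}.
\end{equation}
\end{lemma}

\bp A finite stationary sequence with integrable increments has mean increment zero. So $\lambda_i=\EE[X_iS_i]\le\EE S_i$ if $B_i$ is finite. If $B_i$ is infinite, then $X_i\equiv1$. The system started empty has no more departures than arrivals, and its departure probability in slot $n$ tends to $\EE[X_iS_i]$. So $\EE S_i\le\lambda_i$ in this case.

For (\ref{eq:jensen}), let $\tilde\EE[\,\cdot\,]=\EE[\theta\,\cdot\,]/\EE\theta$. Then $e^z=\tilde\EE[1/\theta]\ge\tilde\EE e^G\ge e^{\tilde\EE G}$. For each $j$, either $X_j\equiv1$, or $\lambda_j=p_j\EE[X_j\theta]/(1-p_j)$. In the second case $p_j\tilde\EE X_j=(1-p_j)\lambda_je^z$. \ep

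In particular, $B_i$ is finite if $\lambda_i<\EE S_i$, and infinite if $\lambda_i>\EE S_i$.

\subsection{Comparison with queues served at constant rates}

\begin{lemma}\label{lem:dec}
Let $\eps\le1/2$ and $y\ge0$. Whether or not the system is stable, there is a random variable $G^y$, on an extension of the probability space, such that
\begin{align}
\EE(G-G^y)^+&\le\EE\big[G\,(1-e^{y-G-\eps P})^+\big],\label{eq:up}\\
\EE(G^y-G)^+&\le\EE\big[G\,(e^{y-G+\eps}-1)^+\big].\label{eq:down}
\end{align}
Moreover, for $u\ge0$, $0<s\le1/\eps$ and either sign,
\begin{equation}\label{eq:tail}
\EE\big(\pm(G^y-\Phi(y))-u\big)^+\le s^{-1}\exp\big(s^2\eps(P-\Phi(y))-su\big).
\end{equation}
\end{lemma}

\bp {\it Construction.} Let $c=e^{-y}$, and let $U_i(t)$ be new independent uniform variables on $[0,1]$. Define
$$
R_i=\begin{cases}
1\{U_i\le p_ic\}&\text{if }X_i=0,\\
S_i\,1\{U_i\le c/\theta_i\}&\text{if }X_i=1,\ \theta_i\ge c,\\
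\max\big(S_i,\,1\{U_i\le p_i(c-\theta_i)/(1-p_i\theta_i)\}\big)&\text{if }X_i=1,\ \theta_i<c.
\end{cases}
$$
Then $\EE[R_i\mid\cF_t]=p_ic$. On $\{X_i=1\}$, the conditional means of $(R_i-S_i)^+$ and $(S_i-R_i)^+$ are $p_i(c-\theta_i)^+$ and $p_i(\theta_i-c)^+$.

Let $Q_i$ be the Loynes solution for the queue with arrivals $a_i$ and services $R_i$. Put $Y_i=1_{Q_i>0}$ and $G^y=\sum_ip_iY_i$. By (\ref{eq:rate}), $p_i\EE Y_i=\min\{p_i,\lambda_ie^y\}$, so $\EE G^y=\Phi(y)$.

{\it Comparison.} We claim that
\begin{equation}\label{eq:one}
c\,\EE[X_i(1-Y_i)]\le\EE[X_i(c-\theta_i)^+],\qquad c\,\EE[Y_i(1-X_i)]\le\EE[X_i(\theta_i-c)^+].
\end{equation}
Drop the index $i$, except on $\theta_i$, and suppose first that $B$ and $Q$ are finite. The increment of $(B-Q)^+$ has mean zero and is at most $XY(R-S)^+-X(1-Y)S$. Hence
$$
\EE[X(1-Y)\theta_i]\le\EE[XY(c-\theta_i)^+].
$$
Adding $\EE[X(1-Y)(c-\theta_i)]$ to both sides leads to the first inequality. The increment of $(Q-B)^+$ is at most $XY(S-R)^+-Y(1-X)R$, which gives the second.

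If $B=\infty$, the second inequality is trivial. If $Q=\infty$, the first is trivial. If only $B$ is infinite, (\ref{eq:rate}) gives $\EE\theta_i\le\lambda/p=c\,\EE Y$, which implies the first. If only $Q$ is infinite, it gives $c\le\lambda/p=\EE[X\theta_i]$, which implies the second. This proves (\ref{eq:one}). Multiply it by $p_i/c$, sum over $i$, and use (\ref{eq:theta}) to obtain (\ref{eq:up}) and (\ref{eq:down}).

{\it Concentration.} We use negative dependence, in the spirit of \cite{JP}. Let $f_i$ be positive functions on $\{0,1\}$, all nondecreasing or all nonincreasing. Then
\begin{equation}\label{eq:neg}
\EE\Big[\prod_if_i(R_i)\,\Big|\,\cF_t\Big]\le\prod_i\EE[f_i(R_i)\mid\cF_t].
\end{equation}
Indeed, after integrating out the $U_i$, empty users contribute constant factors. Each other user contributes a factor proportional to $1+\beta_iS_i$, where the $\beta_i>-1$ have a common sign. The events $\{S_i=1\}$ are disjoint for nonempty users. So (\ref{eq:neg}) reduces to $1+\sum\beta_ip_i\theta_i\le\prod(1+\beta_ip_i\theta_i)$, which holds.

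Fix the arrivals and a real $s$, and start the queues $Q_i$ empty at time $-n$. Let $v_{i,t}(k)$ be the mean of $e^{sp_iY_i(0)}$ for a queue of length $k$ at time $t$, with arrivals $a_i$ and i.i.d.\ Bernoulli$(p_ic)$ services. These functions are monotone in $k$, all in the same direction. By (\ref{eq:neg}), $\prod_iv_{i,t}(Q_i(t))$ is a supermartingale for $-n\le t\le0$.

Now $v_{i,-n}(0)$ depends only on $a_i$. It is the conditional mean of $e^{sp_iY_i(0)}$ given the arrivals, since $R_i$ is conditionally i.i.d. Averaging over the independent $a_i$ and letting $n\to\infty$ gives $\EE e^{sG^y}\le\prod_i\EE e^{sp_iY_i}$. For $|s|\le1/\eps$, the bound $e^x\le1+x+x^2$ on $[-1,1]$ yields
$$
\log\EE e^{s(G^y-\Phi(y))}\le s^2\sum_ip_i^2\Var Y_i\le s^2\eps(P-\Phi(y)).
$$
Finally, $x^+\le e^{sx}/s$ for $s>0$, which proves (\ref{eq:tail}). \ep

\subsection{Fluctuations of the attempt rate}

\begin{lemma}\label{lem:var}
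Under the assumptions of Theorem~\ref{th:main}, $\Var G\le160\,\delta$ for all arrival processes, stable or not.
\end{lemma}

\bp Let $y_0=y^*(\lambda)\le P$ and $0<x\le1$. Put $D(y)=1-\Phi(y)\ge\gamma$, and
$$
r(x)=\frac{4\eps}{x}\exp\Big(-\frac{\gamma x^2}{16\eps}\Big).
$$
Taking $s=x/(4\eps)$ in (\ref{eq:tail}) and using $P-\Phi\le D$, we get
\begin{equation}\label{eq:r}
\EE\big(\pm(G^y-\Phi(y))-xD(y)/2\big)^+\le r(x).
\end{equation}

{\it Upper deviations.} Let $y=y_0+x$ and $V=(G-y)^+\le1$. Since $\Phi$ is nondecreasing and $\Phi'\le\Phi$ a.e., we have $\Phi(y)-y_0\le x\Phi(y)$. That is, $y-\Phi(y)\ge xD(y)$. By (\ref{eq:up}) and (\ref{eq:r}),
$$
\EE V\le\EE(G-G^y)^++\EE(G^y-y)^+\le P\,\EE[1-e^{-V}]+\eps+r(x).
$$
As $1-e^{-V}\le V-V^2/3$ and $V^2\le V$, it follows that
$$
\EE[\gamma V/2+V^2/3]\le\EE[\gamma V+PV^2/3]\le\eps+r(x).
$$

{\it Lower deviations.} Let $y=y_0-x$ and $V=(y-G)^+$. We may assume $y\ge0$, since otherwise $V=0$. We have $\Phi(y)\ge y_0e^{-x}$, so
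$$
\Phi(y)-y\ge\int_0^x(1-y_0e^{-u})\,du\ge\frac x2(1-y_0e^{-x})\ge\frac x2D(y).
$$
The middle step holds because the integrand is concave and nonnegative. On $\{V>0\}$ we have $G\le1-\gamma-V$. Since $(1-V)(e^V-1)\le V-V^2/2$, it follows that, everywhere,
$$
G(e^V-1)\le V-V^2/2-\gamma V\qquad\text{and}\qquad Ge^V\le1.
$$
By (\ref{eq:down}) and (\ref{eq:r}),
$$
\EE V\le r(x)+\EE[G(e^{V+\eps}-1)]\le r(x)+\EE[V-V^2/2-\gamma V]+2\eps.
$$
Thus $\EE[\gamma V+V^2/2]\le2\eps+r(x)$.

{\it Conclusion.} With $V_x=(|G-y_0|-x)^+$, the two estimates give
$$
\EE[\gamma V_x/2+V_x^2/3]\le3\eps+2r(x).
$$
Also $\Var G\le2x^2+2\EE V_x^2$. The choice $x=\eps^{1/3}$ gives $\Var G\le68\,\eps^{2/3}$. If $\eps/\gamma<\eps^{2/3}$, choose $x=\sqrt{\eps/\gamma}<1$ instead. Then
$$
\EE V_x^2=2\int_x^1\EE V_u\,du\le\frac{4\eps}{\gamma}\Big(3+8\int_1^\infty e^{-u^2/16}\,\frac{du}{u}\Big)\le\frac{76\,\eps}{\gamma},
$$
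since the last integral is below $2$. So $\Var G\le154\,\eps/\gamma$. \ep

\section{Stability of the finite system}

\subsection{Sufficient condition when $P\le1$}

We show that $e^{-\eta}\Lambda^*\subset\Lambda$ for $\eta=450\,\delta$. By Lemma~\ref{lem:regions} and $\eps\le\delta$, this gives the first inclusion of Theorem~\ref{th:main}.

Let $\lambda=e^{-\eta}ge^{-y}$, with $0<g<p$ and $y=|g|$. Put $\eta'=\eta-\eps\ge449\,\delta$ and $m=\EE G\le1$. Suppose that $B_i=\infty$ for some $i$. Then $p_i\EE\theta_i\le\lambda_i\le p_ie^{-y-\eta}$. By (\ref{eq:theta}) and Jensen's inequality, $m\ge y+\eta'$. Hence
$$
\xi(m)\ge\xi(y+\eta')\ge e^{-\eta'}\xi(y)+\eta'/e.
$$
On the other hand, summing (\ref{eq:rate}) over the users and using (\ref{eq:theta}),
$$
\EE\xi(G)\le e^\eps\sum_j\lambda_j=e^{-\eta'}\xi(y).
$$
Since $\xi''\ge-2$ on $[0,1]$, we have $\EE\xi(G)\ge\xi(m)-\Var G$. Therefore $\Var G\ge\eta'/e>160\,\delta$, contradicting Lemma~\ref{lem:var}. \ep

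\subsection{Sufficient condition when $P\ge1$}

Let $\eta\le1$ be as in Theorem~\ref{th:gen}. Then $\eta^2\ge\eta^3\ge16\eps P$, so $\eps P\le\eta/4$. Let $\lambda=e^{-\eta}\lambda'$ with $\lambda'\in\Lambda^*$, and put $y_1=y^*(\lambda')+\eta$. Then $\lambda<e^{-y_1}p$, and $\Phi(y)\le y-\eta$ for all $y\ge y_1$.

Let $F(z)=\EE(G-z)^+$. For $y\ge y_1$, apply (\ref{eq:up}), and (\ref{eq:tail}) with $u=\eta/2$ and $s=\eta/(4\eps P)$:
$$
F(y-\eta/2)\le\EE(G-G^y)^++\EE(G^y-\Phi(y)-\eta/2)^+\le P\,F(y-\eta/4)+R,
$$
where $R=(\eta/4)e^{-\eta^2/(16\eps P)}$. Since $F(z)=0$ for $z\ge P$, iterating $n=\lceil4P/\eta\rceil\le5P/\eta$ times gives
$$
F(y_1-\eta/2)\le(2P)^nR\le\frac\eta4\exp\Big(\frac{5P\log(2P)}{\eta}-\frac{\eta^2}{16\eps P}\Big)\le\frac\eta4.
$$
So $\EE G\le y_1-\eta/4$. By (\ref{eq:theta}) and Jensen's inequality, $\EE S_i\ge p_ie^{-y_1}>\lambda_i$ for every $i$. The system is therefore stable. \ep

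\subsection{Necessary condition}

The next lemma is a stationary ergodic form of the dominant system argument of \cite{RE,Szp}.

\begin{lemma}\label{lem:sat}
Let $J\ne\emptyset$. If $\EE S_j<\lambda_j$ for all $j\in J$ in the $J$-saturated system, then the original system is unstable.
\end{lemma}

\bp Let $C_j(s,t)=\sum_{s\le u<t}S_j(u)$, computed in the $J$-saturated system with the other buffers empty at time $s$. By monotonicity, $C_j$ is subadditive, and $\EE C_j(0,t)/t\to\EE S_j$. Kingman's subadditive ergodic theorem \cite{King} then gives $C_j(0,t)/t\to\EE S_j$ a.s. Hence, for large $n$, the event
$$
\sum_{-n\le u<t}a_j(u)>C_j(0,t)\qquad\text{for all }t\ge0\text{ and }j\in J
$$
has positive probability. It is independent of the event that all $\zeta_i(u)$ vanish for $-n\le u<0$, which also has positive probability.

Suppose that both events occur. By induction on $t\ge0$, the buffers in $J$ of the original system stay nonempty, and the other buffers dominate those defining $C_j(0,\cdot)$. Thus $B_j(t)\ge\sum_{-n\le u<t}a_j(u)-C_j(0,t)\to\infty$. A finite stationary sequence cannot tend to infinity with positive probability. \ep

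We now show that $\Lambda\subset e^{2\eps}\Lambda^*$ whenever $\eps\le1/2$. Together with Lemma~\ref{lem:regions}, this completes the proofs of Theorems~\ref{th:main} and~\ref{th:gen}.

Suppose that $\lambda'=e^{-2\eps}\lambda\notin\Lambda^*$, and note that $\lambda'<(1-\eps)\lambda$. Let $y=y^*(\lambda')$ and $J=\{j:\lambda'_je^y\ge p_j\}\ne\emptyset$. Put
$$
\Phi_J(z)=\sum_{j\in J}p_j+e^z\sum_{j\notin J}\lambda'_j.
$$
This function agrees with the function $\Phi$ of $\lambda'$ on some interval $[y,y+u)$ with $u>0$. So $\Phi_J(y)=y$ and $\Phi_J'(y)\le1$. As $\Phi_J$ is strictly convex or constant, $\Phi_J(z)>z$ for $z<y$.

In the $J$-saturated system with rates $\lambda$, let $z=-\log\EE\theta$. If $z<y$, then (\ref{eq:jensen}) gives $z\ge\Phi_J(z)$, which is impossible. Hence $z\ge y$, and for $j\in J$,
$$
\EE S_j=\frac{p_je^{-z}}{1-p_j}\le\frac{\lambda'_j}{1-\eps}<\lambda_j.
$$
By Lemma~\ref{lem:sat}, the system is unstable. \ep

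\section{Extensions: the capacity conjecture}

Every $\lambda<\mu(p)$ is stable by Lemma~\ref{lem:rate}. Also $\hat\Lambda\subset\cM$, and $\cM$ is closed. Proposition~\ref{prop:three} therefore proves the capacity conjecture for three users with i.i.d.\ arrivals. It does not extend to arrivals with memory.

\begin{theorem}\label{th:counter}
For every $N\ge3$, there are $p\in(0,1)^N$ and independent Markov-modulated arrivals such that the system is stable and $\lambda\notin\cM$.
\end{theorem}

In the construction, user 2 occupies the channel during the first half of each period. User 1 receives rare bursts, each of which needs exactly one free half-period. Such a burst takes $7/8$ of a period on average, whereas a channel with the same mean availability in every slot would need a full period.

\subsection{Model}

Let $b=9/20$, $p_1=1/19$ and $p_2=19/20$, so that $p_2(1-p_1)=2b$. Choose $p_3,\dots,p_N$ with $\prod_{j\ge3}(1-p_j)=b$. Fix an integer $m\ge2$, and put $x=p_1/(2m)$. Let $L$ be a large even integer. Below, $o(\cdot)$ refers to $L\to\infty$.

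A {\it clock of length $n$} is the Markov chain on $\{0,\dots,n-1\}$ which advances by one modulo $n$, except that it stays at $0$ with probability $1/2$. Users 1 and 2 have independent stationary clocks, of lengths $mL$ and $L$ respectively. Put $K_1=\lfloor p_1bL/2\rfloor$ and $K_2=\lfloor b^2L\rfloor$. User $i\in\{1,2\}$ receives a packet with probability $1-1/L$ when its clock is in $\{1,\dots,K_i\}$, and with probability $1/L$ otherwise. Thus
$$
\lambda_1=bx+o(1),\qquad\lambda_2=b^2+o(1).
$$
The other users have Bernoulli arrivals, with $\lambda_3=(1-b)(1-b-9x/5)$.

\subsection{Stability}

We use a counting fact. Suppose that an interval contains $\Sigma$ slots with $S_i=1$, and that user $i$ receives a packet in all but $M$ of its first $K$ slots. Then the number of departures of user $i$ in the interval is at least
\begin{equation}\label{eq:count}
\min\{K,\Sigma\}-M-1.
\end{equation}
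This is clear if the buffer is never empty. Otherwise, let the $j$-th slot be the last one in which it is empty. If $j>K$, at least $K-M$ packets have left by then. If $j\le K$, at least $j-1-M$ have left by then, and at least $\Sigma-j$ leave afterwards.

{\it User 2.} Call a slot {\it reserved} if the clock of user 2 is in $\{1,\dots,L/2\}$, and {\it free} otherwise. In a run of $L/2$ reserved slots, the number of slots in which only $\zeta_2$ equals $1$ is binomial with parameters $L/2$ and $2b^2$. By (\ref{eq:count}), user 2 has on average at least $b^2L-o(L)$ departures per run. Its total departure rate is at most $\lambda_2$, so its departure rate in free slots is $o(1)$. Given $\cF_t$, a nonempty user 2 succeeds with probability at least $2b^2$. Hence
\begin{equation}\label{eq:free}
\PP(X_2=1,\ \text{the slot is free})=o(1).
\end{equation}

{\it User 1.} Open a {\it window} whenever the clock of user 1 is at $1$, and close it once it contains $L/2$ free slots. Runs of free slots have length at least $L/2$, so a window has length at most $L$. If it opens with the clock of user 2 at $k\in\{1,\dots,L/2\}$, its length is $L-k+1$. Each such $k$ has probability $1/(L+1)$, so the mean length is at most $7L/8+O(1)$. Windows open at rate $1/(mL+1)$. They therefore cover a fraction at most $7/(8m)+o(1)$ of the slots.

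In a window, the number of free slots with $\zeta_1=1$ and $\zeta_3=\dots=\zeta_N=0$ is binomial with parameters $L/2$ and $p_1b$. All of these have $S_1=1$, except those with $X_2=1$. By (\ref{eq:free}), the exceptions number $o(L)$ per window on average. By (\ref{eq:count}), the departure rate of user 1 inside windows is $\lambda_1-o(1)$. Its departure rate outside windows is thus $o(1)$. A nonempty user 1 succeeds with probability at least $p_1(1-p_2)b$. Hence
$$
\PP(X_1=1)\le\frac7{8m}+o(1),\qquad\PP(T_1=1)\le\frac{7x}4+o(1).
$$
For large $L$, buffers 1 and 2 are empty with positive probability, so they are finite.

{\it The other users.} We have $b\,\PP(T_2=1,T_1=0)\le\EE[X_2S_2]\le\lambda_2$. Therefore $\PP(T_1=T_2=0)\ge1-b-7x/4-o(1)$, and
$$
\EE S_3\ge p_3\prod_{j\ge4}(1-p_j)\,\big(1-b-7x/4-o(1)\big).
$$
The factor $p_3\prod_{j\ge4}(1-p_j)$ equals $1-b$ if $N=3$, and tends to $1-b$ as $p_4,\dots,p_N\to0$. Since $7/4<9/5$, we get $\EE S_3>\lambda_3$ for small $p_4,\dots,p_N$ and large $L$. Taking $\lambda_j<\mu_j(p)$ for $j\ge4$ makes the whole system stable.

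\subsection{The rates lie outside $\cM$}

Let $w\in(0,1)^3$ with $|w|=1$, and let $\mu(w)$ be computed for three users. If $\lambda\le\mu(q)$, then
$$
\sum_{i\le3}w_i\log\lambda_i\le\sum_{i\le3}\big(w_i\log q_i+(1-w_i)\log(1-q_i)\big)\le\sum_{i\le3}w_i\log\mu_i(w),
$$
because each term of the middle sum is maximal at $q_i=w_i$. Take $s=x/(1-b)$ and $w=(s,b,1-b-s)$. As $L\to\infty$, the three ratios $\lambda_i/\mu_i(w)$ tend to
$$
\frac b{b+s},\qquad\frac b{(1-s)(b+s)},\qquad\frac{(1-b)(1-9s/5)}{(1-b-s)(1-s)}.
$$
The $w$-weighted sum of their logarithms is
$$
s\Big(1-\frac95(1-b)\Big)+O(s^2)=\frac s{100}+O(s^2).
$$
Choose $m$ large enough to make this positive, then $p_4,\dots,p_N$ small, and then $L$ large. The system is stable and $\lambda\notin\cM$, which proves Theorem~\ref{th:counter}. \ep

\section{Conclusion}

For $P\le1$, the mean field stability region of slotted-Aloha has relative error $O(\min\{\eps^{2/3},\eps/\gamma\})$, uniformly over independent arrival processes. This order is optimal for small $\gamma$. For $P>1$, the limit is governed by the largest mean field fixed point. The capacity conjecture depends on the arrival model: already for three users, it holds for i.i.d.\ arrivals and fails for Markov-modulated ones.

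Two questions remain open. We do not know the optimal exponent in Theorem~\ref{th:gen}. We also do not know whether Proposition~\ref{prop:three} extends to $N\ge4$, which would prove the conjecture in its classical i.i.d.\ form. Our argument does not extend directly, because the tail equations for three unsaturated buffers have negative coefficients.

\appendix

\noindent{\it Proof of Proposition~\ref{prop:sharp}.}

Here $c$ and $C$ denote absolute positive constants, and $p$ denotes the common value $(1-\gamma)/N$. Let $h=\max\{\gamma,N^{-1/3}\}$ and $n=N-1$. We shall choose $A\ge8$ large, then $\beta\in(0,1)$ small, and finally require $h$ to be small. Put
$$
\Delta=Ah\le\frac14,\qquad y=1-\Delta,\qquad x_0=\xi(y),\qquad\eta=\frac\beta{Nh},
$$
$$
\lambda_N=e^{-\eta-y}\Big(1-\frac1N\Big)p,\qquad\lambda_1=\dots=\lambda_n=\frac{e^{-\eta}x_0-\lambda_N}{n}.
$$
The vector $g=e^{\eta+y}\lambda$ has $|g|=y$, and its coordinates are below $p$ because $y/n<p$. By Lemma~\ref{lem:regions}, $\lambda\in e^{-\eta+\eps}\hat\Lambda$. Since $\delta\le1/(Nh)$, and $\eps\le\eta/2$ for $h\le\beta/2$, we obtain $\lambda\in e^{-\beta\delta/2}\hat\Lambda$.

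User $N$ has Bernoulli arrivals. Each other user is {\it off} with probability $h$ and {\it on} otherwise, and redraws its state with probability $\omega$ in each slot. It receives packets with probability $\alpha=\lambda_1/(1-h)$ when on, and none when off. We show that $B_N=\infty$ for small $\omega$. Giving the off state a small positive arrival probability afterwards preserves instability, by monotonicity. It also preserves membership in the open set $e^{-\beta\delta/2}\hat\Lambda$.

{\it Slow modulation.} Let $K\sim{\rm Bin}(n,1-h)$ be the number of users that are on. Let $e^{-z_k}$ be the value of $\EE\theta$ in a system of $k$ users with Bernoulli$(\alpha)$ arrivals. Removing user $N$ and emptying the buffers at time $-\ell$ can only increase $\theta_N(0)$. With probability at least $1-n\ell\omega$, no state is redrawn in the last $\ell$ slots. Letting $\omega\to0$ and then $\ell\to\infty$ gives
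\begin{equation}\label{eq:slow}
\limsup_{\omega\to0}\EE\theta_N\le\EE e^{-z_K}.
\end{equation}
Put $H=K(1-p)\alpha$. By (\ref{eq:jensen}), $z_K\ge\min\{Kp,He^{z_K}\}$. We have $ye^{\Delta/2}\le e^{-4h}\le(1-h)^3$, which gives $\alpha e^{1-\Delta/2}\le p$. Hence $Kp\ge He^{1-\Delta/2}$, and so either $z_K\ge1-\Delta/2$ or $\xi(z_K)\ge H$.

Let $W$ be the inverse of $\xi$ on $[0,1]$, and put $\varphi=e^{-W}$ and $\tilde H=\min\{H,\xi(1-\Delta/2)\}$. We have shown that $e^{-z_K}\le\varphi(\tilde H)$.

{\it Concavity.} We have $\varphi'=-1/(1-W)$ and $\varphi''=-e^W/(1-W)^3$. Let $D=H-x_0$, and let $\Omega$ be the event $\{|D|\le\Delta^2/8\}$. Since $\xi'(z)\ge(1-z)/e$ on $[0,1]$, on $\Omega$ we have $\xi(1-2\Delta)\le H\le\xi(1-\Delta/2)$. On that interval $\varphi''\le-1/(8\Delta^3)$. Using also the concavity of $\varphi$ off $\Omega$,
$$
\varphi(\tilde H)\le e^{-y}-\frac D\Delta+\frac{|D|}{\Delta}1_{\Omega^c}-\frac{D^2}{16\Delta^3}1_\Omega
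\le e^{-y}-\frac D\Delta-\frac{D^2}{16\Delta^3}+\frac{CD^4}{\Delta^7}.
$$
Now $\alpha$ is of order $1/N$, and $Nh^3\ge1$. The moments of the binomial law give
$$
|\EE D|\le C\Big(\eta+\frac1N\Big)\le C\sqrt{\frac hN},\qquad\EE D^2\ge\frac{ch}N,\qquad\EE D^4\le\frac{Ch^2}{N^2}.
$$
Consequently,
$$
\EE e^{-z_K}\le e^{-y}+\frac1{Nh^2}\Big(\frac{C(\beta+h)}A-\frac c{A^3}+\frac C{A^7}\Big),
\qquad\text{while}\qquad
\frac{\lambda_N}p\ge e^{-y}-\frac{\beta h+h^2}{Nh^2}.
$$
For $A$ large, and then $\beta$ and $h$ small, we get $\EE e^{-z_K}<\lambda_N/p$. By (\ref{eq:slow}), $\EE S_N<\lambda_N$ for small $\omega$, so $B_N=\infty$. \ep

\noindent{\it Proof of Proposition~\ref{prop:three}.}

{\it Step 1: reduction to two buffers.} Assume that the system is stable. By Lemma~\ref{lem:sat}, we can label the users so that $\lambda_j\le\EE S_j$ in the $\{j,\dots,3\}$-saturated system, for $j=1,2,3$. Replace each $a_i$ by a smaller bounded i.i.d.\ sequence with a slightly smaller mean. By monotonicity, the three inequalities become strict. It suffices to treat the new rates.

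Put $b=1-p_3$, $\nu_1=bp_1(1-p_2)$ and $\nu_2=bp_2(1-p_1)$. The first two inequalities read
\begin{equation}\label{eq:rank}
\lambda_1<\nu_1,\qquad\lambda_2<bp_2(1-p_1\lambda_1/\nu_1).
\end{equation}
From now on we work in the $\{3\}$-saturated system. There $B_1$ and $B_2$ are finite, by monotonicity and (\ref{eq:rank}). By (\ref{eq:rank}) and Brouwer's theorem on $[0,\lambda_1/\nu_1]\times[0,1]$, there are $\rho_1,\rho_2\in(0,1)$ with
$$
\rho_i=\lambda_i/m_i,\qquad m_1=bp_1(1-p_2\rho_2),\qquad m_2=bp_2(1-p_1\rho_1).
$$
We shall prove that
\begin{equation}\label{eq:corr}
\PP(X_1=X_2=1)\ge\rho_1\rho_2.
\end{equation}
Let $q=(p_1\rho_1,p_2\rho_2,p_3)$, so that $\lambda_i=\mu_i(q)$ for $i=1,2$. Given (\ref{eq:corr}),
$$
\PP(T_1=T_2=0)=1-\frac{\lambda_1+\lambda_2}b-p_1p_2\,\PP(X_1=X_2=1)\le(1-q_1)(1-q_2).
$$
Hence $\lambda_3\le\EE S_3\le\mu_3(q)$, and $\lambda$ is in the closure of $\hat\Lambda$.

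{\it Step 2: a linear system with nonnegative coefficients.} Let $C_i=B_i-X_iS_i$ be the buffer content after departures, and let $F(k,l)=\PP(C_1\ge k,C_2\ge l)$. Functions on $\N^2$ are extended to $\mathbb Z^2$ by $F(k,l)=F(k^+,l^+)$. Put $\cA F(k,l)=\EE F(k-a_1,l-a_2)$, which equals $\PP(B_1\ge k,B_2\ge l)$.

For $k,l\ge1$, both buffers are nonempty on the events involved, so
\begin{equation}\label{eq:int}
F(k,l)=(1-\nu_1-\nu_2)\cA F(k,l)+\nu_1\cA F(k+1,l)+\nu_2\cA F(k,l+1).
\end{equation}
For $l\ge1$, the increment of $(B_2-l+1)^+$ has mean zero, so
\begin{equation}\label{eq:axis}
bp_2\,\cA F(0,l)=\sum_{j\ge1}\PP(a_2\ge j)F(0,l-j)+bp_1p_2\,\cA F(1,l).
\end{equation}
A symmetric equation holds at $(k,0)$ for $k\ge1$.

Solve (\ref{eq:axis}) for the term $bp_2\PP(a_2=0)F(0,l)$ on its left side, noting that $\PP(a_2=0)\ge1-\lambda_2>0$. In the sum, the coefficient of $F(0,l-j)$ becomes $\PP(a_2\ge j)-bp_2\PP(a_2=j)\ge0$. Do the same on the other axis. The equations then take the form $F=\cT F$ on $\N^2\setminus\{(0,0)\}$, where $\cT$ is linear with nonnegative coefficients. For $k\ge1$ and $l\ge0$, the coefficient of $F(k,l+1)$ in $\cT F(k,l)$ is positive.

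{\it Step 3: single queues.} Consider a queue with arrivals $a=a_i$ and i.i.d.\ services of mean $m>\lambda_i$. Let $f$ and $u$ be the tails of its content after and before departures, with $f=1$ on the nonpositive integers. Put $\rho=u(1)=\lambda_i/m$ and $\pi(k)=u(k)-u(k+1)$. As in Step 2, for $k\ge1$,
$$
f(k)=u(k)-m\pi(k),\qquad mu(k)=\sum_{j\ge1}\PP(a\ge j)f(k-j).
$$
The second identity is equivalent to
\begin{equation}\label{eq:ren}
f(k)=\sum_{j\ge1}g_jf(k-j),\qquad g_j=\frac{\PP(a\ge j)/m-\PP(a=j)}{\PP(a=0)}\ge0.
\end{equation}
Here $g_1>0$, so $f>0$. Induction on $k$ gives $f(k+1)\ge f(1)f(k)$ for all $k$, a known property of compound geometric laws \cite{Brown}. Averaging over $a$ gives $u(k+1)\ge f(1)u(k)$. Since $(1-f(1))\PP(a=0)=1-\rho$, we obtain
\begin{equation}\label{eq:haz}
(1-\rho)u(k)\ge(1-\lambda_i)\pi(k).
\end{equation}

Let $f_i,u_i,\pi_i$ correspond to user $i$ with $m=m_i$, and let $\bar f$ correspond to user 1 with $m=\nu_1<m_1$. Passing from $\nu_1$ to $m_1$ multiplies each $g_j$ by at most $\nu_1/m_1$. If $n$ bounds the batch size, (\ref{eq:ren}) then gives, by induction,
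\begin{equation}\label{eq:ratio}
f_1(k)\le(\nu_1/m_1)^{k/n}\bar f(k).
\end{equation}

{\it Step 4: a subsolution and a supersolution.} The function $F^0(k,l)=f_1(k)f_2(l)$ satisfies both axis equations exactly, by the definition of $m_1$ and $m_2$. For this function, the right side of (\ref{eq:int}) minus the left side is
$$
bp_1p_2\big((1-\rho_2)\pi_1u_2+(1-\rho_1)u_1\pi_2\big)-m_1m_2\pi_1\pi_2,
$$
where $u_1,\pi_1$ are evaluated at $k$ and $u_2,\pi_2$ at $l$. By (\ref{eq:haz}) and $m_1m_2\le bp_1p_2$, this is at least $bp_1p_2(1-\lambda_1-\lambda_2)\pi_1\pi_2\ge0$. So $F^0\le\cT F^0$.

The function $\bar F(k,l)=\bar f(k)$ satisfies $\bar F=\cT\bar F$ when $k\ge1$. For $k=0$ and $l\ge1$, we have $\bar F>\cT\bar F$, by the second inequality in (\ref{eq:rank}).

{\it Step 5: maximum principle.} Suppose that $\kappa=\sup\,(F^0-F)/\bar F$ is positive. By (\ref{eq:ratio}), $F^0/\bar F\to0$ as $k+l\to\infty$. So the supremum is attained, on a finite set. This set does not contain $(0,0)$, where $F^0=F=1$. Choose a point $(k,l)$ in it with $l$ maximal.

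The function $Z=\kappa\bar F-(F^0-F)$ is nonnegative and vanishes at $(k,l)$. At that point $Z\ge\cT Z\ge0$, and the first inequality is strict if $k=0$. Hence $k\ge1$ and $\cT Z(k,l)=0$. By Step 2, $Z(k,l+1)=0$, contradicting the choice of $l$.

Therefore $F\ge F^0$, and $\PP(X_1=X_2=1)=\cA F(1,1)\ge u_1(1)u_2(1)=\rho_1\rho_2$. This is (\ref{eq:corr}). \ep

\end{document}
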